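\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent{\bf Proof:}\ \ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newtheorem{definition}{Definition}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\bar{r}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Rate of Blackwell's Approachability\\ in Arbitrary Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blackwell's strategy approaches a convex target set at rate $T^{-1/2}$ in the Euclidean norm. In other norms, the known polynomial rates deteriorate with the number of objectives or with the size of the opponent's action set. We determine what can be guaranteed in terms of the number $n$ of the agent's own actions, uniformly over all norms, dimensions, approachable convex sets and opponents. For fixed $n$ the optimal rate is $T^{-\Theta(1/n)}$. The upper bound is attained by Regularized Follow the Leader, with a regularizer built from support functions. More generally, the logarithm of the number of stages needed for accuracy $\epsilon$ is $\min\{1/\epsilon,\sqrt n\}$, up to a factor polylogarithmic in $n/\epsilon$, and for large $n$ this number of stages is $n^{\Theta(1/\epsilon)}$. Approachability is therefore exponentially harder than online convex optimization or swap regret minimization over the same actions.
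\end{abstract}

\section{Introduction}

In Blackwell's approachability problem \cite{black}, an agent plays a repeated game with vector rewards against Nature, and tries to drive the average reward to a convex set $S$. Abernethy, Bartlett and Hazan \cite{ABH} showed that this problem and no-regret learning reduce to each other. Shimkin \cite{Shimkin} gave a direct reduction to Online Convex Optimization (OCO), in which the losses are formed from the support function of $S$.

These reductions run the online algorithm in the space of steering vectors, so their rates depend on the geometry of the rewards. In regret minimization, the agent's own action set is enough to bound the rate. With $n$ actions, accuracy $\epsilon$ is reached after ${\rm poly}(n)/\epsilon^2$ stages, for all Lipschitz convex losses \cite{Zinkevich} and even for swap regret \cite{BM}. It is natural to ask whether the same holds for approachability. The question matters because applications typically use the maximum norm over a very large family of objectives.

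For the maximum norm on $\reals^d$, the rate $O(\sqrt{\ln d/T})$ is available \cite{Perchet,Kwon}. Dann et al.\ \cite{pseudo} removed the dependence on $d$, at the price of a polynomial dependence on the dimensions of both players' action sets. They later showed that the reduction of \cite{ABH} need not preserve optimal rates \cite{rate}. Rakhlin, Sridharan and Tewari \cite{RST} treated Banach spaces under a martingale convergence assumption. The work closest to ours is that of Fishelson and Mohri \cite{FM}, whose harmonic weights method gives the rate $O(\ln n/\ln T)$ in every norm. To our knowledge, no polynomial rate depending on $n$ alone was known, and no lower bound excluded the rate ${\rm poly}(n)/\sqrt T$. Exponential lower bounds are known for swap regret \cite{DDFG,PR}, and strong lower bounds are known for calibration \cite{Peng,FGMS,sharp}. In those problems, however, the learner has a very large set of actions or forecasts.

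We answer the question with nearly matching upper and lower bounds (Theorem~\ref{thm:main}). There is a polynomial rate that depends only on $n$, namely $19\,T^{-1/n}$, and its exponent is optimal up to a constant factor. The bound of Fishelson and Mohri is optimal when $n$ is large compared with $1/\epsilon$. Between these two regimes both bounds are far from the truth. At $\epsilon=1/n$, for instance, each asks for $\exp(\tilde\Theta(n))$ stages, whereas $\exp(\tilde\Theta(\sqrt n))$ stages are necessary and sufficient.

Section~\ref{sec:model} sets up the model and states the main theorem. Section~\ref{sec:rftl} presents the OCO-based algorithm. Section~\ref{sec:sqrt} gives the $\exp(\tilde O(\sqrt n))$ bound, which rests on an entropy argument. Section~\ref{sec:lower} contains the lower bounds and some closing remarks. Three proofs are given in the Appendix.

{\em Notation:} $\Delta(I)$ is the set of probability vectors on a finite set $I$, and $[k]=\{1,\dots,k\}$. We write $|z|$ for the $\ell_1$ norm and $|z|_2$ for the Euclidean norm. Entropy and mutual information, in nats, are denoted by $\Ent$ and $\MI$. The letters $c,C$ stand for positive absolute constants, whose values may change.

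\section{Model and Background}\label{sec:model}

\subsection{Approachability}

The agent and Nature have finite action sets $I$ and $J$, with $|I|=n\ge2$. The rewards $r(i,j)$ lie in the unit ball of an arbitrary norm $\|\cdot\|$ on $\reals^d$, and are extended bilinearly to mixed actions. At stage $t$ the agent chooses $x_t\in\Delta(I)$ as a function of $j_1,\dots,j_{t-1}$, and Nature chooses $j_t$. As in \cite{Shimkin}, we use the smoothed rewards
$$r_t=r(x_t,j_t),\qquad \br_T=\frac1T\sum_{t=1}^T r_t .$$

Let $S$ be closed and convex, with support function $h_S(w)=\sup_{s\in S}\inner ws$. By Blackwell's theorem \cite{black}, $S$ is approachable if and only if the following equivalent conditions hold:
\begin{align}
&\text{for each $w$ there is $x\in\Delta(I)$ with }\max_j\inner{w}{r(x,j)}\le h_S(w);\label{primal}\\
&\text{for each $y\in\Delta(J)$ there is $x\in\Delta(I)$ with } r(x,y)\in S.\label{dual}
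\end{align}
Distances are measured in the norm $\|\cdot\|$. If $W$ is the unit ball of the dual norm, then
\begin{equation}\label{dist}
\dist(r,S)=\max_{w\in W}\{\inner wr-h_S(w)\}.
\end{equation}
In proving upper bounds we assume that $S$ lies in the unit ball, since intersecting $S$ with that ball preserves \eqref{dual}. For $w\in W$, the vector
$$a(w,j)=\big(\inner{w}{r(i,j)}-h_S(w)\big)_{i\in I}$$
then belongs to $[-2,2]^n$.

\subsection{The Worst-Case Rate}

\begin{definition}
Let $V_n(T)$ be the supremum of
$$\min_{\rm strategies}\ \max_{j_1,\dots,j_T}\dist(\br_T,S)$$
over all $J$, $d$, norms, rewards and approachable convex sets $S$ as above. Let $N(n,\epsilon)$ be the least integer $N\ge1$ such that $V_n(T)\le\epsilon$ for all $T\ge N$.
\end{definition}

Duplicating an action shows that $V_n(T)$ is nondecreasing in $n$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold.
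\begin{itemize}
\item[(i)] For all $n\ge4$ and $T\ge1$,
$$n^{-Cn}\,T^{-12/(n-3)}\ \le\ V_n(T)\ \le\ 19\,T^{-1/n}.$$
\item[(ii)] For all $n\ge C$ and $0<\epsilon\le c$,
$$c\min\{\epsilon^{-1},\sqrt n\}\ \le\ \ln N(n,\epsilon)\ \le\ C\min\{\epsilon^{-1},\sqrt n\}\,\ln^{5/2}(n/\epsilon).$$
\item[(iii)] If $n^{-1/3}\le\epsilon\le c$, then $n^{c/\epsilon}\le N(n,\epsilon)\le n^{C/\epsilon}$.
\end{itemize}
\end{theorem}

The upper bound in (iii), and the one in (ii) when $1/\epsilon\le\sqrt n$, come from the following result. Both its algorithm and its argument are due to \cite{FM}. The Appendix gives a short proof in our notation.

\begin{proposition}[after Fishelson and Mohri]\label{prop:harm}
For $T\ge2$, we have $V_n(T)\le(24+11\ln n)/\ln T$.
\end{proposition}

\begin{remark}[Infinite games]
{\rm The guarantee $V_n(T)$ extends to an arbitrary set $J$ and rewards in the unit ball of any normed space, provided \eqref{dual} holds for finitely supported $y$. Indeed, the $T$-stage strategies form a compact product of simplices. For each finite $J_0\subset J$, those that guarantee $V_n(T)$ against $J_0^T$ form a nonempty closed set. These sets have the finite intersection property.}
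\end{remark}

\begin{remark}[Smoothed rewards]
{\rm No such bound holds for the rewards of sampled actions. Take $r(\pm,j)=\pm e_j$ in $\ell_1$, with $S=\{0\}$ and $j_t=t$. The sampled average always has norm $1$.}
\end{remark}

\section{An RFTL-Based Approachability Algorithm}\label{sec:rftl}

Following \cite{Shimkin}, we generate steering vectors by applying Regularized Follow the Leader (RFTL) to the functions $f_t(w)=-\inner{w}{r_t}+h_S(w)$ on $W$. The usual analysis needs a strongly convex regularizer of bounded range, and in a general norm that range must grow with $d$. We use instead a regularizer with one term for each mixed action on a grid.

Fix an integer $q\ge1$, and let $\eta=n/q$ and $\Delta_q=\{x\in\Delta(I):qx\in\mathbb Z^n\}$. Let $h_x(w)=\max_j\inner w{r(x,j)}$ be the support function of the rewards that can result from $x$. Define the convex function
$$R(w)=\sum_{x\in\Delta_q}\max\{h_x(w),\,h_S(w)+\eta\}.$$

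\begin{algorithm}\label{alg}
At each stage $t\ge1$:
\begin{itemize}
\item[1.] Let $w_t$ minimize $F_t=R+\sum_{s<t}f_s$ over $W$.
\item[2.] Play $x_t\in\Delta_q$ such that $h_{x_t}(w_t)<h_S(w_t)+\eta$.
\end{itemize}
\end{algorithm}

Step 2 is feasible by \eqref{primal}, because every mixed action is at $\ell_1$ distance less than $\eta$ from $\Delta_q$.

\begin{proposition}\label{prop:rftl}
Algorithm~\ref{alg} guarantees $\dist(\br_T,S)\le\eta+2|\Delta_q|/T$ for all $T$. Consequently, $V_n(T)\le19\,T^{-1/n}$ for all $n\ge2$.
\end{proposition}
\proof
Let $\tilde F_t$ be obtained from $F_t$ by replacing the term of $R$ indexed by $x_t$ with $h_S+\eta$. This function is convex. By the strict inequality in step 2, it agrees with $F_t$ near $w_t$. Hence $w_t$ also minimizes $\tilde F_t$ over $W$, and $\min\tilde F_t=\min F_t$. For every $w$,
$$F_{t+1}(w)-\tilde F_t(w)\ \ge\ h_{x_t}(w)-\eta-\inner w{r_t}\ \ge\ -\eta .$$
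Therefore $\min F_{T+1}\ge\min R-\eta T$. On $W$, each term of $R$ takes values in $[-1+\eta,1+\eta]$. It follows that
$$T\big(\inner w{\br_T}-h_S(w)\big)=R(w)-F_{T+1}(w)\le2|\Delta_q|+\eta T,$$
and \eqref{dist} gives the first claim.

Put $\theta=17\,T^{-1/n}$. We may assume $\theta\le2$, since the distance never exceeds $2$. For $q=\lceil n/\theta\rceil$ we have $\eta\le\theta$ and
$$|\Delta_q|=\binom{q+n-1}{n-1}\le\big(2e(1+1/\theta)\big)^{n-1}\le(17/\theta)^{n-1}=T^{1-1/n}.$$
The second claim follows.\qed

\section{A Subexponential Bound}\label{sec:sqrt}

Algorithm~\ref{alg} pays for every point of an exponentially large grid. We now show that at polynomially small accuracy, far fewer stages suffice.

\begin{proposition}\label{prop:sqrt}
For $n\ge2$ and $0<\epsilon\le1/2$, we have $\ln N(n,\epsilon)\le C\sqrt n\,\ln^{5/2}(n/\epsilon)$.
\end{proposition}

\subsection{Reduction to a Tracking Problem}

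\begin{definition}
A {\em tracking process}, on a finite probability space with filtration $(\cF_t)_{t\ge0}$, is an adapted sequence of functions $G_t:\reals^n_+\to[0,\infty)$, $t\ge1$, with the following properties. Each $G_t$ is convex, positively homogeneous and $1$-Lipschitz in $\ell_1$, and has a zero in $\Delta(I)$. For each $z$, the sequence $G_t(z)$ is a submartingale. The {\em tracking error} is
$$\delta_t=\min_{x\in\Delta(I)}\E[G_t(x)\mid\cF_{t-1}]\in[0,1].$$
\end{definition}

\begin{lemma}\label{lem:track}
For $0<\epsilon\le1/2$ there is an integer $L$, with $\ln L\le C\sqrt n\ln^{5/2}(n/\epsilon)$, such that every tracking process satisfies
$$\Pb(\delta_t>\epsilon\text{ for all }t\le L)\le1/2 .$$
\end{lemma}

We prove the lemma in the next subsection. The proposition follows from it by minimax duality, used as in \cite{AABR,RST}.

\medskip\noindent{\bf Proof of Proposition~\ref{prop:sqrt}:}\ \
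By \eqref{dist}, we may let Nature choose $(j_1,\dots,j_T,w)$ with $w\in W$, and receive $\frac1T\sum_t\inner{x_t}{a(w,j_t)}$. This payoff is linear in the agent's strategy, which ranges over a compact convex set. By the minimax theorem, it suffices to bound the expected payoff against a known, finitely supported law of $(j_1,\dots,j_T,w)$.

Let $\cF_t$ be generated by $j_1,\dots,j_t$, and set
$$G_t(z)=\tfrac12\max\Big\{0,\ \max_{j\in J}\ \inner{z}{\E[a(w,j)\mid\cF_t]}\Big\}.$$
Being a maximum of martingales, $G_t(z)$ is a submartingale. Since $h_S$ is convex, the action that \eqref{primal} assigns to $\E[w\mid\cF_t]$ is a zero of $G_t$. So $(G_t)$ is a tracking process. By playing the minimizer in the definition of $\delta_t$, the agent holds the expected payoff to at most $\frac2T\,\E\sum_{t\le T}\delta_t$.

Keep $G_t$ and $\cF_t$ constant after time $T$. Let $\tau_1<\dots<\tau_\nu$ be the times at which $\delta_t>\epsilon$, and put $\tau_m=T+m$ for $m>\nu$. As $\delta_t$ is $\cF_{t-1}$-measurable, $\sigma_m=\tau_{m+1}-1$ is a stopping time. By optional sampling, $(G_{\sigma_m})_{m\ge1}$ is a tracking process for $(\cF_{\sigma_m})_{m\ge0}$, and its $m$-th error is at least $\delta_{\tau_m}$. Apply Lemma~\ref{lem:track} conditionally to successive runs of $L$ steps of this process. This gives $\Pb(\nu\ge iL)\le2^{-i}$, and so $\E\nu\le2L$. Hence $V_n(T)\le2\epsilon+4L/T$ and $N(n,3\epsilon)\le\lceil4L/\epsilon\rceil$. Replacing $\epsilon$ by $\epsilon/3$ completes the proof.\qed

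\subsection{Tracking by Sums of Past Zeros}

We shall construct, before time $t$, a random vector $z$ for which $|z|$ is large and $G_t(z)$ is small. Adding a zero of $G_s$ to $z$ increases $|z|$ without increasing $G_s(z)$. The difficulty is that the new vector $y$ is evaluated at a later time. This delay is cheap if $y$ has often come up before, because the total drift of the submartingale $G_t(y)$ is bounded. We accept an addition only in that case. An entropy argument will show that many additions are accepted once $z$ contains about $\sqrt n$ terms of comparable weight.

Set
$$q=\lceil2n/\epsilon\rceil,\quad k=\lceil\sqrt{3n\ln q}\rceil,\quad M=\lceil\log_2(16n^2/\epsilon)\rceil,\quad B=\lceil e^{200M}\rceil,$$
and let $K=2kM$ and $L=B^K$. Then $\ln L$ has the required size. Moreover,
\begin{equation}\label{kq}
k\le q\le2^M,\qquad n\ln(kq+1)\le k^2 .
\end{equation}

Rounding a zero of $G_s$ gives an $\cF_s$-measurable $u_s\in\mathbb Z^n_+$ with $|u_s|=q$ and $G_s(u_s)\le n\le\epsilon q/2$. Put
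$$\hat G_s(z)=\max\{0,\ G_s(z)-\epsilon|z|/2\}.$$
This is a submartingale with values in $[0,|z|]$. It is convex and positively homogeneous on $\reals^n_+$, and it vanishes at $u_s$. Hence
\begin{equation}\label{free}
\hat G_s(z+gu_s)\le\hat G_s(z)\qquad\text{for all }g\ge0 .
\end{equation}

Split the time interval $[L]$ recursively into $B$ equal consecutive blocks. The resulting tree has levels $0,\dots,K$, and its leaves are single stages. For $0\le m<M$, the levels $2km<l\le2k(m+1)$ form {\em phase} $m$ and have {\em weight} $2^m$.

We attach to every block $A$ a finitely supported law $P_A$ on $\mathbb Z^n_+$. At the root it is uniform on $\{0,\dots,nq-1\}^n$. Suppose that $A$ has children $C_1,\dots,C_B$, whose level has weight $g$. For $s\in C_i$ define
$$\mu_s(y)=\frac{P_A(y-gu_s)}{|C_i|},\qquad Q_i(y)=\sum_{s\in C_i}\mu_s(y).$$
A pair $(z,s)$ with $s\in C_i$ is {\em accepted} at this level if $i<B$ and $y=z+gu_s$ satisfies
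\begin{equation}\label{accept}
\sum_{s'\in C_i,\ s'\le s}\mu_{s'}(y)\ \le\ B^{-1/2}\sum_{i'<i}Q_{i'}(y).
\end{equation}
Let $P_{C_{i+1}}$ be the law of $z+gu_s{\bf 1}\{(z,s)\text{ is accepted}\}$, where $z\sim P_A$ and $s$ is independent and uniform in $C_i$. Indices are cyclic, so that $P_{C_1}=P_A$. By induction, $P_A$ is known before $A$ begins, and the acceptance of $(z,s)$ is $\cF_s$-measurable.

\begin{lemma}[Cost]\label{lem:cost}
$\displaystyle\ \frac1L\sum_{t=1}^L\E\sum_zP_{\{t\}}(z)\,\hat G_t(z)\le2n^2q$.
\end{lemma}

\begin{lemma}[Mass]\label{lem:mass}
For every sequence $u_1,\dots,u_L\in\mathbb Z^n_+$ with $|u_s|=q$,
$$\frac1L\sum_{t=1}^L\sum_zP_{\{t\}}(z)\,|z|\ge2^{M-1}q .$$
\end{lemma}

Both lemmas are proved in the Appendix. The second uses the principle that a random sum whose entropy grows slowly is nearly invariant under shifts. This principle goes back to Kaimanovich and Vershik \cite{KV}, and is related to almost-periodicity \cite{CS}. Averaging over a random position in a hierarchy of blocks is familiar from Drucker \cite{Drucker}.

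\medskip\noindent{\bf Proof of Lemma~\ref{lem:track}:}\ \
If $\delta_t>\epsilon$, then $\E[\hat G_t(z)\mid\cF_{t-1}]\ge\epsilon|z|/2$ for all $z$. The law $P_{\{t\}}$ is $\cF_{t-1}$-measurable, $\hat G_t$ is nonnegative, and Lemma~\ref{lem:mass} holds on every sample path. Therefore
$$\Pb(\delta_t>\epsilon\text{ for all }t\le L)\cdot\frac\epsilon2\cdot2^{M-1}q\le2n^2q .$$
The claim follows from $2^M\ge16n^2/\epsilon$.\qed

\section{Lower Bounds}\label{sec:lower}

\subsection{From Random Constraints to Games}

Both lower bounds use a sequence of random linear constraints. Each constraint is violated in expectation by any action chosen in advance. Yet at every time, some known action satisfies all the constraints so far.

\begin{lemma}\label{lem:game}
Let $\Omega$ be a finite probability space with a filtration $(\cF_t)_{t=0}^L$, and let $\tau\le L$ be a stopping time with $\E\tau\ge L/2$. Let $0<\delta\le\gamma\le1$. Suppose there are random vectors $\phi_t\in[-1,\gamma]^n$, not necessarily adapted, and $\cF_s$-measurable $\xi_s\in\Delta(I)$, such that
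\begin{itemize}
\item[(a)] on $\{t\le\tau\}$, every entry of $\E[\phi_t\mid\cF_{t-1}]$ is at least $\delta$;
\item[(b)] $\inner{\xi_s}{\phi_t}\le0$ whenever $t\le s\le\tau$.
\end{itemize}
Then $V_n(T)\ge\min\{\delta/8,\ \delta^2/(16\gamma^2)\}$ for all $T\le L$.
\end{lemma}
\proof
Put $\eta=\delta/(4\gamma)\le1/4$ and $D=\max\{2,\gamma/\eta\}$. The reward space is $\reals^\Omega$ with the maximum norm, and $S$ is its nonpositive orthant. Nature has a null action, with reward $0$. It also has an action $(t,A)$ for each $t\ge1$ and each atom $A\subset\{t\le\tau\}$ of $\cF_t$, with reward
$$r(i,(t,A))(\omega)=\begin{cases}(\phi_t(\omega)_i-\delta/2)/D,&\omega\in A,\\-1,&\omega\notin A.\end{cases}$$
All rewards lie in the unit ball.

It suffices to verify \eqref{primal} for $w\in\Delta(\Omega)$, where $h_S(w)=0$. Call $(t,A)$ {\em heavy} if $w(A)\ge1-\eta$. If $(t,A)$ is not heavy, then every $x$ satisfies $\inner w{r(x,(t,A))}\le\gamma/D-\eta\le0$. If there are heavy actions, take one, $(s,A^*)$, with $s$ maximal, and let $x$ be the value of $\xi_s$ on $A^*$. For every heavy $(t,A)$, the atom $A$ meets $A^*$ and therefore contains it. By (b),
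$$D\inner w{r(x,(t,A))}\le-(1-\eta)\delta/2+\eta\gamma<0 .$$
Thus $S$ is approachable.

Let Nature draw $\omega$. At each stage $t\le\tau$ it plays the atom of $\cF_t$ containing $\omega$, and afterwards it plays the null action. Then $x_t$ is $\cF_{t-1}$-measurable. By (a), and since $\min\{\tau,T\}\ge\tau T/L$,
$$\E\,\dist(\br_T,S)\ \ge\ \E\,\br_T(\omega)\ \ge\ \frac{\delta}{2D}\cdot\frac{\E\min\{\tau,T\}}T\ \ge\ \frac\delta{4D}.$$
This is the stated bound.\qed

\subsection{Many Actions}

The first construction labels a tree of time blocks with random symbols, in the spirit of \cite{DDFG,PR,Peng}.

\begin{proposition}\label{prop:many}
If $k\ge4$ and $B\ge2$ are integers with $2k^2B\le n$, then $V_n(T)\ge1/(16k)$ for all $T\le B^k$.
\end{proposition}
\proof
Take $I=[k]\times[B]\times[2k]$ and $\tau=L=B^k$. Identify the stages with words $t=(t_1,\dots,t_k)\in[B]^k$, in lexicographic order. Give each nonempty word $v$ of length at most $k$ an independent uniform symbol $\sigma(v)\in[2k]$. Let $\cF_t$ be generated by the symbols of all prefixes of the stages up to $t$. Let $\xi_s$ be uniform on the $k$ actions $(l,s_l,\sigma(s_1,\dots,s_l))$, $l\in[k]$.

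Say that $(l,b)$ is {\em ahead} of $t$ if $b>t_l$ or $(l,b)=(k,t_k)$. Define
$$\phi_t(l,b,\sigma)=\frac1k-{\bf 1}\{(l,b)\text{ is ahead of $t$ and }\sigma=\sigma(t_1,\dots,t_{l-1},b)\}.$$
The symbols involved are independent of $\cF_{t-1}$. So (a) holds with $\delta=1/(2k)$, and we may take $\gamma=1/k$. For $t\le s$, let $l$ be the first position at which $t$ and $s$ differ, or $l=k$ if $t=s$. The indicator equals $1$ at the $l$-th action in the support of $\xi_s$, which gives (b). Now apply Lemma~\ref{lem:game}.\qed

\subsection{A Fixed Number of Actions}

The preceding construction spends separate actions on each of the $B$ children of a node. To let $B$ grow with $n$ fixed, we place the children on a grid. The constraints are now generated by the rare event that a block ends early.

\begin{proposition}\label{prop:fixed}
For $n\ge4$ and $T\ge1$, we have $V_n(T)\ge n^{-Cn}\,T^{-12/(n-3)}$.
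\end{proposition}
\proof
Let $m=\lfloor n/2\rfloor-1$. We use $2m+2\le n$ actions. Set
$$Q=\max\{2,\lceil T^{1/m^2}\rceil\},\quad B=Q^m,\quad\Lambda=10\sqrt m\,Q,\quad L=B^m\ge T .$$

{\em Geometry.} Consider the tree of depth $m$ in which the children of each node are labelled by the vectors of $\{0,\dots,Q-1\}^m$, in a fixed order. Place the node $v=(v_1,\dots,v_l)$ at $p(v)=\sum_{i\le l}\Lambda^{-i}v_i\in\reals^m$. All its descendants lie within Euclidean distance $\Lambda^{-l}/9$ of $p(v)$. For a leaf $u$, let $u^l$ be its ancestor at depth $l$, with $u^m=u$. For $v$ of depth $l$, define
$$E_v(u)=|p(u)-p(v)|_2^2-|p(u)-p(u^l)|_2^2 .$$
This is $0$ if $u^l=v$. Otherwise, let $h\le l$ be the first position at which $u$ and $v$ differ, and let $\rho=\Lambda^{-h}|u_h-v_h|_2\ge\Lambda^{-h}$. The first distance lies in $[7\rho/9,11\rho/9]$ and the second is at most $\rho/9$. Hence $\rho^2/2\le E_v(u)\le3\rho^2/2$.

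For a node $v$ with parent $v^-$, put $\psi_v=E_v-3E_{v^-}$. Then
\begin{equation}\label{psi}
\begin{cases}
\psi_v(u)=0&\text{if }u^l=v,\\
\psi_v(u)\ge\rho^2/2&\text{if }h=l,\\
-4\rho^2\le\psi_v(u)\le0&\text{if }h<l.
\end{cases}
\end{equation}

{\em The process.} Give each leaf $u$ a fair sign $\sigma_u$. Give each non-root node $v$ a coin $b_v\in\{0,1\}$ with mean $\pi=1/(2mB)$. All these variables are independent. Traverse the tree depth first, visiting one leaf per stage. The sign of a leaf is revealed when the leaf is visited. The coin $b_v$ is revealed when the traversal of $v$ is finished, and if $b_v=1$, all later siblings of $v$ are skipped.

Let $\tau$ be the number of leaves visited. Let $\cF_t$ record everything revealed before the next leaf, number $t+1$, is visited or the traversal ends. A given leaf is skipped with probability at most $mB\pi=1/2$, so $\E\tau\ge L/2$.

{\em The constraints.} Let $\delta_0=\frac\pi8(17\Lambda^2)^{-m}$. To the stage at which $u$ is visited we attach the following function of a leaf $u'$ and a sign $\sigma$:
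$$g_u(u',\sigma)=\delta_0(1-\sigma_u\sigma)+\sum_{l=1}^m17^{-l}\,(b_{u^l}-\pi)\,\psi_{u^l}(u').$$
Clearly $g_u(u,\sigma_u)=0$. Suppose that $u'$ is visited after $u$ and first differs from it at position $h$. Then $b_{u^h}=0$, since otherwise $u'$ would have been skipped. By \eqref{psi}, the terms with $l<h$ vanish, and
\begin{equation}\label{valid}
g_u(u',\sigma_{u'})\le2\delta_0-\pi\rho^2\Big(\frac{17^{-h}}2-4\sum_{l>h}17^{-l}\Big)\le2\delta_0-\frac\pi4(17\Lambda^2)^{-h}\le0 .
\end{equation}

{\em Linearization.} Put $\zeta_l(u)=|p(u^l)|_2^2-2\inner{p(u^l)}{p(u)}$, and
$$X(u,\sigma)=(p(u),\zeta_1(u),\dots,\zeta_m(u),\sigma)\in[-1,1]^{2m+1}.$$
For $v$ of depth $l\ge1$ we have $E_v(u)=|p(v)|_2^2-2\inner{p(v)}{p(u)}-\zeta_l(u)$, while $E_v=0$ for the root. So $g_u$ is an affine function of $X$, with coefficients bounded by an absolute constant.

Identify $X$ with the mixed action whose first $2m+1$ entries are $(1+X_i)/(2n)$. Then $g_u$ is the inner product of this action with a vector whose entries are at most $Cn^2$ in absolute value. If $u$ is the $t$-th leaf visited, let $\phi_t$ be that vector divided by $Cn^2$, and let $\xi_t$ correspond to $X(u,\sigma_u)$.

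Condition (b) of Lemma~\ref{lem:game} follows from $g_u(u,\sigma_u)=0$ and \eqref{valid}. Given $\cF_{t-1}$, the leaf $u$ is known, while $\sigma_u$ and $b_{u^1},\dots,b_{u^m}$ are still unrevealed. The conditional mean of the affine function $g_u$ is therefore the constant $\delta_0$. So (a) holds, with $\gamma=1$ and $\delta=\delta_0/(Cn^2)\ge n^{-O(n)}Q^{-3m}$. The lemma gives $V_n(T)\ge n^{-O(n)}Q^{-6m}$. Finally, $Q\le2T^{1/m^2}$ and $6/m\le12/(n-3)$.\qed

\noindent{\bf Proof of Theorem~\ref{thm:main}:}\ \
Part (i) consists of Propositions~\ref{prop:rftl} and \ref{prop:fixed}. The upper bounds in (ii) and (iii) follow from Propositions~\ref{prop:harm} and \ref{prop:sqrt}. For the lower bounds, let $k_0=\lceil1/(16\epsilon)\rceil-1$, so that $1/(16k_0)>\epsilon$. Proposition~\ref{prop:many} with $k=\min\{k_0,\lfloor\sqrt n/2\rfloor\}$ and $B=2$ gives $N(n,\epsilon)>2^k$, which proves (ii). If $\epsilon\ge n^{-1/3}$, take instead $k=k_0$ and $B=\lfloor n/(2k_0^2)\rfloor\ge n^{1/3}$. This gives $N(n,\epsilon)>n^{k_0/3}$, which proves (iii).\qed

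In any one finite game the rate is eventually $O(T^{-1/2})$, with a constant that depends on the game. The hard games above accordingly grow with $T$. Part (i) shows that for $n\ge28$, this constant cannot be bounded by any function of $n$. Three questions remain open: the constant in the exponent $\Theta(1/n)$, the exact power of the logarithm in (ii), and an explicit algorithm for Proposition~\ref{prop:sqrt}, whose strategy we obtained from the minimax theorem.

\appendix
\section*{Appendix}

\noindent{\bf Proof of Proposition~\ref{prop:harm}:}\ \
Let $H_t=\sum_{i\le t}1/i$. For $s\ge2$, let $\hat x_s$ be the response given by \eqref{dual} to the mixed action that puts weight proportional to $1/(s-t)$ on $j_t$, for $t<s$. The agent plays $x_t=H_{t-1}^{-1}\sum_{s<t}\hat x_s/(t-s)$, with $\hat x_1$ and $x_1$ arbitrary.

Fix $w\in W$ and put $a_t=a(w,j_t)$. The choice of $\hat x_s$ gives $\sum_{t<s}\inner{\hat x_s}{a_t}/(s-t)\le0$. Hence, with all indices in $[T]$,
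$$\sum_tH_{t-1}\inner{x_t}{a_t}=\sum_s\sum_{t>s}\frac{\inner{\hat x_s}{a_t}}{t-s}\le\sum_s\Big\|\sum_{t\ne s}\frac{a_t}{t-s}\Big\|_\infty .$$
For $p\ge2$, the operator with kernel $1/(t-s)$, $t\ne s$, has norm $\pi\cot(\pi/2p)\le2p$ on $\ell_p(\mathbb Z)$ \cite{BK}. Apply this to each of the $n$ coordinates and use H\"older's inequality. The right side is then at most $4pn^{1/p}T$. Since $\sum_t(H_T-H_{t-1})=T$, we obtain $H_T\sum_t\inner{x_t}{a_t}\le(4pn^{1/p}+2)T$. Take $p=2+\ln n$ and use \eqref{dist}.\qed

\noindent{\bf Proof of Lemma~\ref{lem:cost}:}\ \
Every vector in the support of some $P_A$ or $Q_i$ has $\ell_1$ norm at most $\Lambda=(n^2+2k2^M)q$. For a block $A$ with last stage $e$, put $\Phi(A)=\E\sum_zP_A(z)\hat G_e(z)$. Write its children as $C_i=(e_{i-1},e_i]$. Let $\mu'_s(y)$ equal $\mu_s(y)$ if $(y-gu_s,s)$ is accepted, and $0$ otherwise.

The submartingale property gives $\Phi(C_1)\le\Phi(A)$. For $i<B$, consider a pair $(z,s)$ with $s\in C_i$, and put $y=z+gu_s$. If the pair is rejected, it contributes $\hat G_{e_{i+1}}(z)$ to $\Phi(C_{i+1})$. If it is accepted, then by \eqref{free} it contributes at most $\hat G_s(z)+\hat G_{e_{i+1}}(y)-\hat G_s(y)$. The weight of the pair and its acceptance are $\cF_s$-measurable. So, in expectation, both $\hat G_{e_{i+1}}(z)$ and $\hat G_s(z)$ may be bounded by $\hat G_e(z)$. Thus
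$$\Phi(C_{i+1})\le\Phi(A)+\E\sum_y\sum_{s\in C_i}\mu'_s(y)\big(\hat G_{e_{i+1}}(y)-\hat G_s(y)\big).$$

Let $D_s(y)$ be the nondecreasing part in the Doob decomposition of $\hat G_s(y)$, with $D_0(y)=0$. The last expectation is unchanged when $\hat G$ is replaced by $D$. By \eqref{accept}, $\sum_{s\in C_i}\mu'_s(y)\le B^{-1/2}\sum_{i'<i}Q_{i'}(y)$. So that expectation is at most
$$B^{-1/2}\,\E\sum_y\sum_{i'<i}Q_{i'}(y)\big(D_{e_{i+1}}(y)-D_{e_{i-1}}(y)\big).$$
Summed over $i<B$, these bounds total at most
$$2B^{-1/2}\sum_{i'=1}^B\E\sum_yQ_{i'}(y)\big(D_e(y)-D_{e_{i'}}(y)\big)\le2B^{1/2}\Lambda .$$
In the last step we replaced $D$ by $\hat G$ again, which is allowed because $Q_{i'}$ is $\cF_{e_{i'}}$-measurable, and used $0\le\hat G\le\Lambda$.

The average of $\Phi$ over the children of $A$ is therefore at most $\Phi(A)+2\Lambda B^{-1/2}$. At the root, $\Phi\le n^2q$. So the average over the leaves is at most $n^2q+2K\Lambda B^{-1/2}$. This is at most $2n^2q$, by \eqref{kq} and the choice of $B$.\qed

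\noindent{\bf Proof of Lemma~\ref{lem:mass}:}\ \
The sequence $(u_s)$ is now fixed, and all randomness is auxiliary. Let $t$ be uniform in $[L]$, and let $A_l$ be the block of level $l$ that contains it. Draw $Z_0$ independently from the law at the root. Given $t$, draw independent stages $s_l$, each uniform in the sibling that cyclically precedes $A_l$. For a level $l$ of weight $g$, define
\begin{gather*}
\beta_l={\bf 1}\{(Z_{l-1},s_l)\text{ is accepted at level }l\},\qquad v_l=g\beta_lu_{s_l},\qquad Z_l=Z_{l-1}+v_l,\\
\alpha_l={\bf 1}\{(Z_{l-1},t)\text{ is accepted at level }l\}.
\end{gather*}
Call $(Z_0,s_1,\beta_1,\dots,s_l,\beta_l)$ the history up to level $l$. Two facts follow directly from the construction.
\begin{itemize}
\item[(F1)] Given $A_l$, the history up to level $l$ is independent of $t$, and $Z_l\sim P_{A_l}$.
\item[(F2)] Given $A_{l-1}$ and the history up to level $l-1$, each of $t$ and $s_l$ is uniform in $A_{l-1}$. Hence $(t,\alpha_l)$ and $(s_l,\beta_l)$ have the same conditional law.
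\end{itemize}

In each phase $m$, choose $\lambda_m$ uniformly among its first $k$ levels and $\lambda'_m$ uniformly among its last $k$ levels, independently of everything else. Let $\mathcal E_m$ be the event that $\alpha_{\lambda_h}=\alpha_{\lambda'_h}=1$ for all $h<m$. A subscript $m$ on $\Pb$, $\Ent$ or $\MI$ refers to the law conditioned on $\mathcal E_m$. We prove by induction that, for $0\le m\le M$,
\begin{equation}\label{ind}
\Pb(\mathcal E_m)\ge1-\frac m{2M},\qquad\MI_m(Z_{2km}+2^mu_t\,;\,t\mid A_{2km})\le11k .
\end{equation}
This suffices. Indeed, $\Pb(\mathcal E_M)\ge1/2$ and (F2) imply that $\E\beta_l$, summed over the last phase, is at least $k$. So $\E|Z_K|\ge2^{M-1}q$, which by (F1) is the claim.

For $m=0$, the vector $Z_0+u_t$ takes at most $(nq+q)^n$ values, so the information is at most $n\ln(1+1/n)\le1$. Now assume \eqref{ind} for some $m<M$. Put $g=2^m$ and $Y_l=Z_l+gu_t$, and let $l$ range over phase $m$.

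\medskip{\em Step 1: $Y_{l-1}$ says little about $A_l$.}
Let $\kappa_l=\MI_m(Y_{l-1};A_l\mid A_{l-1})$. By the chain rule,
$$\MI_m(Y_{l-1};t\mid A_{l-1})=\kappa_l+\MI_m(Y_{l-1};t\mid A_l).$$
The vector $Y_l$ is a function of $(Y_{l-1},s_l,\beta_l)$. Under $\Pb_m$, the stage $s_l$ is still independent of $(Y_{l-1},t)$ given $A_l$, and $\beta_l$ is a single bit. Hence
$$\MI_m(Y_l;t\mid A_l)\le\MI_m(Y_{l-1};t\mid A_l)+\ln2 .$$
Summing over the phase and using \eqref{ind} gives $\sum_l\kappa_l\le11k+2k\ln2\le13k$.

\medskip{\em Step 2: rejection is rare.}
Let $i$ be the index of $A_l$ among its siblings. Under $\Pb$, given $A_{l-1}$ and $Y_{l-1}=y$, this index has the law $\pi_i=Q_i(y)/\sum_{i'}Q_{i'}(y)$. Define the list
$$\cL=\Big\{b\in[B]:\ \pi_b\ge B^{-2}\ \text{ and }\ \pi_b>B^{-1/2}\sum_{b'<b}\pi_{b'}\Big\},$$
which is a function of $(A_{l-1},Y_{l-1})$. The partial sums of $\pi$ are at least $B^{-2}$ at the first element of $\cL$. They grow by a factor of at least $1+B^{-1/2}$ at each later element. So $|\cL|\le1+4B^{1/2}\ln B\le B^{3/4}$.

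If $\alpha_l=0$, then by \eqref{accept} either $i=B$, or $\pi_i<B^{-2}$, or $i\in\cL$. Each of the first two events has probability at most $1/B$ under $\Pb$, and so at most $2/B$ under $\Pb_m$. Let $\rho_l=\Pb_m(i\in\cL)$. The relative entropy of $\Pb_m$ with respect to $\Pb$ is at most $\ln2$, so $\Ent_m(i\mid A_{l-1})\ge\ln B-\ln2$. Conditioning on whether $i\in\cL$ gives
$$\Ent_m(i\mid A_{l-1},Y_{l-1})\le\ln2+(1-\rho_l/4)\ln B .$$
Therefore $\rho_l\le4(\kappa_l+2)/\ln B$. By Step 1,
$$1-\Pb_m(\mathcal E_{m+1})\le\frac1k\sum_l\Pb_m(\alpha_l=0)\le\frac8B+\frac{68}{\ln B}\le\frac1{2M}.$$
This proves the first inequality in \eqref{ind} for $m+1$.

\medskip{\em Step 3: the weight can be doubled.}
The idea is that each half of the phase hides one copy of $gu_t$. We work under $\Pb$, and first fix the values $\lambda,\lambda'$ of $\lambda_m,\lambda'_m$. Write $A^*=A_{2k(m+1)}$ and $Z^*=Z_{2k(m+1)}$. Let $X$ be the sum of the $v_l$ over the levels $l<\lambda$ in the first half of the phase. Let $X'$ be their sum over the levels $l<\lambda'$ in the second half, and let $X''=Z^*-X-X'$. Put
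$$U=X+g\alpha_\lambda u_t,\qquad U'=X'+g\alpha_{\lambda'}u_t,\qquad Y^*=U+U'+X''.$$

Given $t$, the joint law of $Z_{2km}$ and the pairs $(s_l,\beta_l)$ of this phase is at most $2^{2k}$ times the law in which the $\beta_l$ are replaced by independent fair bits. Under the latter law, $X$, $X'$ and $X''$ are independent. So their true law is within relative entropy $2k\ln2$ of a product law, and hence of the product of its marginals. In other words,
$$\Ent(X,X',X''\mid t)\ge\Ent(X\mid t)+\Ent(X'\mid t)+\Ent(X''\mid t)-2k\ln2 .$$
Also, given $t$, the triple $(X,X',X'')$ is determined by $(U,U',X'')$ and the two bits $\alpha_\lambda,\alpha_{\lambda'}$. By (F1), $\Ent(X''\mid A^*)=\Ent(X''\mid t)$. Consequently,
\begin{align*}
\MI(Y^*;t\mid A^*)&\le\Ent(U,U',X''\mid A^*)-\Ent(U,U',X''\mid t)\\
&\le\big[\Ent(U\mid A^*)-\Ent(X\mid t)\big]+\big[\Ent(U'\mid A^*)-\Ent(X'\mid t)\big]+(2k+2)\ln2 .
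\end{align*}

The block of level $\lambda$ that contains $s_\lambda$ determines $A_\lambda$, and conversely. So (F2) and (F1) give
$$\Ent(U\mid A^*)\le\Ent(U\mid A_\lambda)=\Ent(X+v_\lambda\mid A_\lambda)=\Ent(X+v_\lambda\mid t).$$
The resulting bound on the first bracket telescopes when summed over $\lambda$. The sum of the $v_l$ over half a phase lies in $g\{0,\dots,kq\}^n$. Hence the average of the first bracket over $\lambda$ is at most $n\ln(kq+1)/k$, which is at most $k$ by \eqref{kq}. The same holds for the second bracket.

Now let $\lambda_m$ and $\lambda'_m$ be random again. They are independent of $t$, so
$$\MI(Y^*;t\mid A^*)\le\MI(Y^*;t\mid A^*,\lambda_m,\lambda'_m)\le2k+(2k+2)\ln2 .$$
Conditioning on the indicator of $\mathcal E_{m+1}$ increases the left side by at most $\ln2$. This event has probability at least $1/2$, and on it $Y^*=Z^*+2gu_t$. Therefore
$$\MI_{m+1}(Z^*+2^{m+1}u_t\,;\,t\mid A^*)\le2\big(2k+(2k+3)\ln2\big)\le11k ,$$
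which completes the induction.\qed

\end{document}
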